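\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{notn}[subsection]{Notation}
\newtheorem{cont}[subsection]{Contents}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[\'Etale homotopy equivalence of $p$-adic points]{A short proof of P\'al's theorem on \'etale homotopy equivalence of $p$-adic points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
P\'al proved that two rational points of a smooth quasi-projective variety over a $p$-adic field define the same homotopy fixed point of the relative \'etale homotopy type exactly when they are \'etale--Brauer equivalent. We give a short proof, valid for every smooth variety. At each stage of the homotopy type, the obstruction to a homotopy between the two points is a value of one cohomology class of degree two on a finite \'etale cover, and local duality converts this class into Brauer classes.
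\end{abstract}
\subjclass[2020]{14F35, 14G05}
\maketitle

\section{Introduction}

Throughout, $K$ is a finite extension of $\mathbb Q_p$ with algebraic closure $\overline K$ and absolute Galois group $\Gamma$. A variety is a reduced separated $K$-scheme $X$ of finite type, and $\overline X$ is its base change to $\overline K$. Harpaz and Schlank \cite{HS} attach to $X$ a set $X(hK)$ of homotopy fixed points and a map
$$\iota_{X/K}:X(K)\longrightarrow X(hK).$$
In the terminology of P\'al \cite{Pa}, points with the same image are \emph{$H$-equivalent}. Points at which every element of $\Br(X)=H^2(X,\mathbb G_m)$ takes the same value are \emph{Brauer equivalent}. Finally, $x$ and $y$ are \emph{\'etale--Brauer equivalent} if, whenever $Y\to X$ is finite \'etale, each point of $Y(K)$ above $x$ is Brauer equivalent to some point of $Y(K)$ above $y$. We prove the following

\begin{thm}\label{main}
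Two $K$-rational points of a smooth variety over $K$ are $H$-equivalent if and only if they are \'etale--Brauer equivalent.
\end{thm}

For quasi-projective varieties this is Theorem 1.1 of \cite{Pa}, and we know of no other proof. P\'al constructs a pointed relative homotopy type in order to obtain an obstruction in $H^2(K,\pi_2(\overline X))$. He then expresses $\pi_2(\overline X)$ through the homology of all finite covers of $\overline X$, and pairs the obstruction with geometric cohomology classes. To show that these pairings vanish, he descends the classes to $K$ by a spectral sequence argument and lifts the two points to torsors under $PGL_n$ and $\mathbb G_m$. The $PGL_n$-torsors come from Gabber's theorem on Azumaya algebras.

None of these steps is needed below. We treat one hypercovering $U$ at a time. The universal covering of its simplicial set of components, based at $x$, yields a finite \'etale map $Y\to X$ and a rational point $\wt x$ above $x$. The fundamental class of this simply connected covering yields a class $c\in H^2(Y,M)$, where $M$ is its second homotopy group. The main observation is that for every $\wt y\in Y(K)$ the only obstruction to a homotopy from $\wt x$ to $\wt y$ is the value $\wt y^*c\in H^2(K,M)$. By local duality this value is detected by the maps $M\to\mathbb G_m$, and these maps carry $c$ into $\Br(Y)$.

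The general plan, to treat $\pi_1$ by finite covers, $\pi_2$ by duality and the remaining groups by cohomological dimension, is P\'al's. The passage from a hypercovering to a finite \'etale cover also appears in \cite{HS}, in the comparison of the homotopy and \'etale--Brauer obstructions over number fields. Harari \cite{Ha} used characters to turn classes of degree two into Brauer classes in the adelic setting. Lemma \ref{finite} is a special case of the results in chapter 11 of \cite{AM}. No lemma or theorem of \cite{Pa} is used.

\begin{cont}
Section 2 contains the definitions and the standard results we rely on. Section 3 relates finite \'etale covers to coverings of simplicial sets. Section 4 supplies the obstruction theory, and section 5 the link with the Brauer group. Theorem \ref{main} is proved in section 6.
\end{cont}

\section{Basic definitions}

\begin{notn}
All $\Gamma$-sets and $\Gamma$-modules are discrete, with open stabilisers. We identify them with \'etale sheaves on $\Spec(K)$, and the finite ones with finite \'etale $K$-schemes. Topological terms applied to a simplicial $\Gamma$-set refer to its geometric realisation, with the action forgotten. Simply connected includes connected.

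For a variety $X$ let $\Ho(X)$ be the category of simplicial \'etale sheaves on $X$ with the stalkwise weak equivalences inverted, and let $[-,-]$ denote its morphism sets. The objects of $\Ho(K)=\Ho(\Spec(K))$ are the simplicial $\Gamma$-sets $A$, and $[*,A]$ is the set of components of Goerss's homotopy fixed point space $A^{h\Gamma}$ (see \cite{Go}). We use two standard descriptions of morphisms.
\begin{enumerate}
\item[(A)] The set $[*,A]$ consists of the $\Gamma$-maps $e:E\to A$ with $E$ contractible, modulo the equivalence relation generated by $e\sim e\circ g$, where $g:E'\to E$ is a $\Gamma$-map with $E'$ contractible (section 1 of \cite{Ja}).
\item[(B)] For an abelian sheaf $M$ on $X$ we have $[*,K(M,q)]=H^q(X,M)$, compatibly with pull-back (section 3 of \cite{Ja}). Here the class of a normalised $q$-cocycle on a hypercovering $U$ is the morphism $*\leftarrow U\to K(M,q)$ which it defines. By Verdier's theorem every class arises in this way (chapter 8 of \cite{AM}).
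\end{enumerate}
\end{notn}

\begin{defn}
Let $U$ be an \'etale hypercovering of a variety $X$. We always take the $U_n$ to be varieties; such hypercoverings are cofinal. Let $S_U$ be the simplicial $\Gamma$-set whose $n$-simplices are the connected components of $\overline U_n$. It is finite in each degree, and there is a canonical morphism of simplicial $K$-schemes $U\to S_U$.

For $z\in X(K)$ let $F_z$ be the simplicial $\Gamma$-set of $\overline K$-points of $U$ above $z$. It is contractible, being a stalk of a hypercovering. Sending a point to its component gives a $\Gamma$-map
$$e_z:F_z\longrightarrow S_U,$$
and hence a class $[z]\in[*,S_U]$. Let $P_n=\operatorname{cosk}_{n+1}\operatorname{Ex}^\infty$ be the $n$-th Postnikov truncation, and let $[z]_n\in[*,P_nS_U]$ be the image of $[z]$. Then
$$X(hK)=\varprojlim_{U,n}\,[*,P_nS_U],$$
and $\iota_{X/K}(z)$ is the family of all the $[z]_n$ (sections 2 and 3 of \cite{HS}). Thus $x$ and $y$ are $H$-equivalent precisely when $[x]_n=[y]_n$ for every $U$ and every $n\geq2$.
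\end{defn}

The arithmetic of $K$ enters only through the following classical result (Theorem 2 and Proposition 15 in chapter II, \S5 of \cite{Se}).

\begin{thm}[Tate]\label{tate}
Let $M$ be a $\Gamma$-module.
\begin{enumerate}
\item[$(i)$] If $M$ is finite, the pairing $\Hom_\Gamma(M,\overline K^*)\times H^2(K,M)\to\Br(K)=\mathbb Q/\mathbb Z$ given by $(\phi,u)\mapsto\phi_*u$ is perfect.
\item[$(ii)$] For every $q\geq3$ we have $H^q(K,M)=0$.
\end{enumerate}
\end{thm}

\section{Finite \'etale covers}

In this section $X$ is a smooth variety, $U$ is a hypercovering of $X$, and $S=S_U$.

\begin{lemma}\label{finite}
For every connected component $C$ of $S$ the groups $\pi_1(C)$ and $H_2(C,\mathbb Z)$ are finite.
\end{lemma}

\begin{proof}
Let $\eta$ be the generic point of a component of $\overline X$, let $G$ be the absolute Galois group of its residue field, and let $W$ be the geometric fibre of $U$ over $\eta$. Then $W$ is contractible and finite in each degree. The connected components of the smooth scheme $\overline U_n$ are irreducible, so each one lying over the chosen component of $\overline X$ has exactly one point above $\eta$. Hence $S$ is the disjoint union, over all $\eta$, of the connected simplicial sets $W/G$. We may therefore write $C=W/G$.

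Fix a vertex $w$ of $W$. Every edge loop in $W/G$ based at the image of $w$ lifts, edge by edge, to an edge path starting at $w$. Since $W$ is simply connected, the end point of the lift determines the homotopy class of the loop. So $|\pi_1(C)|\leq|W_0|$. Moreover $G$ acts on the $3$-skeleton of $W$ through a finite quotient, so $H_2(C,\mathbb Q)=H_2(W,\mathbb Q)_G=0$. Thus the finitely generated group $H_2(C,\mathbb Z)$ is finite.
\end{proof}

\begin{defn}
A map of simplicial $\Gamma$-sets is a \emph{covering} if for every simplex of the target, each lift of one of its vertices extends uniquely to a lift of the simplex. We do not require surjectivity. As usual, a map from a simply connected simplicial set to the target then lifts uniquely once the lift of one vertex is given.

For a finite \'etale map $Y\to X$ let $U_Y$ be the hypercovering $U\times_XY$ of $Y$. For points of $Y$ the symbols $e_z$, $[z]$ and $[z]_n$ will refer to $U_Y$. We say that $Y$ \emph{corresponds} to a covering $T\to S$ with finite fibres if we are given an isomorphism
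\begin{equation}\label{corr}
U\times_XY\cong U\times_ST
\end{equation}
of simplicial schemes over $U$. Taking geometric components then gives $S_{U_Y}=T$.
\end{defn}

\begin{lemma}\label{dict}
The following hold.
\begin{enumerate}
\item[$(a)$] Every covering $T\to S$ with finite fibres corresponds to a finite \'etale map $Y\to X$.
\item[$(b)$] Every finite \'etale map $Y\to X$ which is trivial over each component of $U_0$ corresponds to a covering of $S$.
\item[$(c)$] If $Y$ corresponds to $T$ and $z\in X(K)$, then $\wt z\mapsto e_{\wt z}$ is a bijection from the points of $Y(K)$ above $z$ to the $\Gamma$-equivariant lifts $F_z\to T$ of $e_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ The scheme $Z_n=U_n\times_{S_n}T_n$ is finite \'etale over $U_n$. As $T$ is a covering, we have $Z_n=U_n\times_{U_m}Z_m$ for every simplicial operator $U_n\to U_m$. So $Z$ is a descent datum, and descent of finite \'etale schemes along hypercoverings is effective (chapter 10 of \cite{AM}).

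$(b)$ The pull-back of $Y$ to a component of $\overline U_n$ is a disjoint union of copies of that component, and the simplicial operators induce bijections between these sets of copies. This says that $S_{U_Y}\to S$ is a covering which satisfies (\ref{corr}).

$(c)$ On the geometric fibres over $z$, (\ref{corr}) reads $F_z\times Y_z(\overline K)\cong F_z\times_ST$. The sections over $F_z$ of the right side are the lifts of $e_z$. Those of the left side are the elements of $Y_z(\overline K)$, because $F_z$ is connected. Now take $\Gamma$-invariants.
\end{proof}

\begin{prop}\label{universal}
For every $x\in X(K)$ there are a finite \'etale map $Y\to X$ and a point $\wt x\in Y(K)$ above $x$ such that $S_{U_Y}$ is simply connected.
\end{prop}

\begin{proof}
The component of $S$ containing $e_x(F_x)$ is $\Gamma$-stable. Let $T$ be its universal covering, which has finite fibres by Lemma \ref{finite}. Choose a lift $\wt e:F_x\to T$ of $e_x$ and a vertex $v$ of $F_x$. The action of $\gamma\in\Gamma$ on $S$ has a unique lift $\gamma_T:T\to T$ taking $\wt e(v)$ to $\wt e(\gamma v)$. Since $F_x$ is connected, $\gamma_T\circ\wt e=\wt e\circ\gamma$. By uniqueness the maps $\gamma_T$ form an action of $\Gamma$.

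This action has open stabilisers. Indeed, if $\gamma$ fixes $v$ and acts trivially on the $1$-skeleton of $S$, then $\gamma_T$ restricts to a deck transformation of the connected $1$-skeleton of $T$ with a fixed point. So an open subgroup of $\Gamma$ fixes all vertices of $T$, and a simplex of $T$ is determined by its first vertex and its image in $S$.

Now part $(a)$ of Lemma \ref{dict} gives $Y$, and part $(c)$, applied to $\wt e$, gives $\wt x$.
\end{proof}

\begin{prop}\label{lifting}
Let $Y\to X$ correspond to $T\to S$, and let $x,y\in X(K)$ satisfy $[x]_2=[y]_2$. For every $\wt x\in Y(K)$ above $x$ there is a $\wt y\in Y(K)$ above $y$ with $[\wt x]_2=[\wt y]_2$.
\end{prop}

\begin{proof}
The set of $m$-simplices of $P_2S$ is $\varinjlim_j\Hom(\operatorname{sd}^j\operatorname{sk}_3\Delta^m,S)$, and the subdivisions $\operatorname{sd}^j\operatorname{sk}_3\Delta^m$ are simply connected. Hence $P_2T\to P_2S$ is a covering. Its pull-back to $S$ is $T$, since $P_2$ does not change vertices.

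Let $E'\to E\to P_2S$ be $\Gamma$-maps with $E$ and $E'$ contractible. Restriction from $E$ to $E'$ is a bijection on lifts to $P_2T$, as both sets of lifts are identified with the fibre over the image of a vertex of $E'$. This bijection commutes with $\Gamma$, so it matches the equivariant lifts. By (A), a finite zigzag of such maps joins $F_x\to P_2S$ to $F_y\to P_2S$. Transporting $e_{\wt x}$ along the zigzag gives an equivariant lift $F_y\to P_2T$ whose class is $[\wt x]_2$. It comes from an equivariant lift of $e_y$ to $T$, which has the form $e_{\wt y}$ by Lemma \ref{dict}$(c)$.
\end{proof}

\section{A consequence of obstruction theory}

\begin{prop}\label{obstruction}
Let $A$ be a simply connected simplicial $\Gamma$-set with only finitely many non-zero homotopy groups, let $M=H_2(A,\mathbb Z)$, and let $a\in[*,A]$. There is a morphism $k:A\to K(M,2)$ in $\Ho(K)$ such that for every $b\in[*,A]$
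$$b=a\quad\Longleftrightarrow\quad k\circ b=0\ \text{ in }H^2(K,M).$$
\end{prop}

\begin{proof}
Represent $a$ by $e:E\to A$ as in (A). Since $E$ is contractible, the inclusion of $A$ into the mapping cone of $e$ is a weak equivalence, and it takes $a$ to the class of the cone point. So we may assume that $a$ is the class of a $\Gamma$-fixed vertex, which we take as the base point.

We form the Whitehead tower of $A$, starting with $A_2=A$. Suppose that $A_q$ is a pointed $(q-1)$-connected simplicial $\Gamma$-set. Its reduced chain complex has no homology below degree $q$, and has homology $\pi_q(A_q)$ in degree $q$. So truncation maps this complex to $\pi_q(A_q)[q]$ in the derived category of $\Gamma$-modules. Applying the Dold--Kan correspondence and composing with the Hurewicz map $A_q\to\wt{\mathbb Z}A_q$, we get a morphism
$$k_q:A_q\longrightarrow K(\pi_q(A_q),q)$$
in the pointed homotopy category which is an isomorphism on $\pi_q$. Let $A_{q+1}$ be its homotopy fibre. It is $q$-connected and has the same homotopy groups as $A_q$ above degree $q$. The fibre sequence gives an exact sequence of pointed sets
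$$[*,A_{q+1}]\longrightarrow[*,A_q]\longrightarrow H^q(K,\pi_q(A_q)).$$

Put $k=k_2$, so that $k\circ a=0$. If $k\circ b=0$, then $b$ lifts to $[*,A_3]$, and then to every $[*,A_q]$ by Theorem \ref{tate}$(ii)$. For large $q$ the object $A_q$ is contractible, so $[*,A_q]$ consists of the base point alone. Hence $b=a$.
\end{proof}

\section{Values of cohomology classes}

\begin{notn}
Let $Y$ be a smooth variety with structure map $\sigma:Y\to\Spec(K)$, and let $V$ be a hypercovering of $Y$. For a $\Gamma$-module $M$ we write $H^2(Y,M)$ for $H^2(Y,\sigma^*M)$. A morphism $k:S_V\to K(M,2)$ in $\Ho(K)$ gives a morphism
$$*\xleftarrow{\ \sim\ }V\longrightarrow\sigma^*S_V\xrightarrow{\ \sigma^*k\ }K(\sigma^*M,2)$$
in $\Ho(Y)$, and so by (B) a class $c(k)\in H^2(Y,M)$. The pull-back of this diagram along $z\in Y(K)$ is $*\leftarrow F_z\to S_V\to K(M,2)$. Therefore
\begin{equation}\label{value}
z^*c(k)=k\circ[z]\quad\text{in }H^2(K,M).
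\end{equation}
\end{notn}

\begin{lemma}\label{brauer}
Two points $z,z'\in Y(K)$ are Brauer equivalent if and only if $z^*c=z'^*c$ for every finite $\Gamma$-module $M$ and every $c\in H^2(Y,M)$.
\end{lemma}

\begin{proof}
Every $\phi\in\Hom_\Gamma(M,\overline K^*)$ is a homomorphism of $K$-group schemes $M\to\mathbb G_m$, so it gives a class $\phi_*c\in\Br(Y)$. If $z$ and $z'$ are Brauer equivalent, then
$$\phi_*(z^*c-z'^*c)=z^*(\phi_*c)-z'^*(\phi_*c)=0$$
for every $\phi$, and hence $z^*c=z'^*c$ by Theorem \ref{tate}$(i)$. Conversely, $\Br(Y)$ is torsion because $Y$ is regular (Proposition 1.4 of \cite{Gr}). So by the Kummer sequence each of its elements comes from $H^2(Y,\mu_m)$ for some $m$.
\end{proof}

\section{Comparison of the two equivalence relations}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be a smooth variety and let $x,y\in X(K)$.

\emph{Suppose that $x$ and $y$ are \'etale--Brauer equivalent.} Fix a hypercovering $U$ of $X$ and an integer $n\geq2$. Take $Y$ and $\wt x$ as in Proposition \ref{universal}, put $T=S_{U_Y}$, and choose a point $\wt y\in Y(K)$ above $y$ which is Brauer equivalent to $\wt x$. Then $P_nT$ is simply connected, and the module $M=H_2(P_nT,\mathbb Z)=H_2(T,\mathbb Z)$ is finite by Lemma \ref{finite} applied to $Y$.

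Let $k:P_nT\to K(M,2)$ be given by Proposition \ref{obstruction} for $a=[\wt x]_n$, and let $c\in H^2(Y,M)$ be the class attached to the composition $T\to P_nT\to K(M,2)$. By (\ref{value}) and Lemma \ref{brauer},
$$k\circ[\wt y]_n=\wt y^*c=\wt x^*c=k\circ[\wt x]_n=0.$$
Hence $[\wt y]_n=[\wt x]_n$. Applying the map $P_nT\to P_nS_U$ we get $[y]_n=[x]_n$. As $U$ and $n$ were arbitrary, $x$ and $y$ are $H$-equivalent.

\emph{Suppose that $x$ and $y$ are $H$-equivalent.} Let $f:Y\to X$ be finite \'etale, let $\wt x\in Y(K)$ lie above $x$, and let $y_1,\ldots,y_r$, where $r\geq0$, be the points of $Y(K)$ above $y$. Assume that none of them is Brauer equivalent to $\wt x$. By Lemma \ref{brauer} there are finite $\Gamma$-modules $M_i$ and classes $c_i\in H^2(Y,M_i)$ with $y_i^*c_i\neq\wt x^*c_i$. Put $M=\bigoplus_iM_i$ and $c=(c_i)_i\in H^2(Y,M)$. Then $y_i^*c\neq\wt x^*c$ for every $i$.

Since $f$ is finite, $H^2(Y,M)=H^2(X,f_*M)$. So by (B) there is a hypercovering $U$ of $X$ such that $c$ is represented by a normalised cocycle in
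$$(f_*M)(U_2)=M(U_2\times_XY)=\Hom_\Gamma(T_2,M),\qquad\text{where }T=S_{U_Y}.$$
Such a cocycle is a $\Gamma$-map $k:T\to K(M,2)$, and $c=c(k)$. We may replace $U$ by its product with the \v Cech nerve of an \'etale cover trivialising $Y$. Then $Y$ corresponds to $T$ by Lemma \ref{dict}$(b)$, and Proposition \ref{lifting} gives an index $i$ with $[y_i]_2=[\wt x]_2$.

The map $K(M,2)\to P_2K(M,2)$ is a weak equivalence, so $k$ factors through $P_2T$ in $\Ho(K)$. Now (\ref{value}) gives
$$y_i^*c=k\circ[y_i]=k\circ[\wt x]=\wt x^*c,$$
a contradiction. Hence $x$ and $y$ are \'etale--Brauer equivalent.
\end{proof}

\end{document}
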